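\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\oo}{\overline}
\newcommand{\To}{\Rightarrow}

\begin{document}

\title[Jackson networks in heavy traffic: a short proof]{A short proof of the mean field limit\\ for Jackson networks in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atar recently proved propagation of chaos for an open Jackson network with $n$ stations and routing probabilities $p/n$, in a regime where $n$ grows and the load becomes critical simultaneously. The limit is a reflected Brownian motion that interacts with its own expected reflection term. We give a short proof of this theorem under the original hypotheses. The network is compared directly with its limit, with no decoupling of the routing array and no intermediate Brownian particle system. The argument rests on Donsker's theorem for the Poisson process, Doob's inequality, the Lipschitz property of the one-dimensional Skorohod map, and an elementary law of large numbers for exchangeable processes.
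\end{abstract}

\subjclass[2020]{60K25, 60K35, 60F17}
\keywords{Jackson networks; heavy traffic; propagation of chaos; Skorohod map; exchangeability}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{atar-jackson}. That theorem concerns a symmetric Jackson network that is both large and nearly critical. It says that, on the diffusion scale, any fixed number of stations behave like independent copies of a nonlinear reflected Brownian motion, and that the empirical distribution of the stations follows the law of this process. We prove the full statement, using no result from \cite{atar-jackson} and no limit theorem for interacting particles.

\subsection{Network structure and scaling}

Fix $p\in(0,1)$, and put $q=1-p$ and $[n]=\{1,\ldots,n\}$. The $n$th network has $n$ stations, each with one exponential server of rate $1$. It is built from a $\Z_+^n$-valued initial state $X^n_0=(X^n_{0i})_{i\in[n]}$ and the following Poisson streams, where $i,j\in[n]$:
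\begin{itemize}
\item $\Pi^n_{0i}$, of rate $\gamma_n$, for arrivals to $i$ from outside;
\item $\Pi^n_{ij}$, of rate $p/n$, for potential transfers from $i$ to $j$ (possibly $j=i$);
\item $\Pi^n_{i0}$, of rate $q$, for potential exits from $i$.
\end{itemize}
The initial state and all the streams are mutually independent. A potential transfer or exit takes effect only if its station of origin is nonempty. With $I^n_i(t)=1_{\{X^n_i(t)=0\}}$, the queue lengths therefore satisfy
\begin{equation}\label{eq:queue}
\begin{split}
X^n_i(t)=X^n_{0i}+\Pi^n_{0i}(t)
&+\sum_{j=1}^n\int_0^t(1-I^n_j(s-))\,d\Pi^n_{ji}(s)\\
&-\sum_{j=0}^n\int_0^t(1-I^n_i(s-))\,d\Pi^n_{ij}(s).
\end{split}
\end{equation}
The idle time of server $i$ is $L^n_i(t)=\int_0^tI^n_i(s)\,ds$. Heavy traffic means that
\[
\hat\gamma_n:=n^{1/2}(\gamma_n-q)\to\hat\gamma\in\R .
\]
The rescaled processes are
\[
\hat X^n_i(t)=n^{-1/2}X^n_i(nt),\qquad \hat L^n_i(t)=n^{-1/2}L^n_i(nt),
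\]
with $\hat X^n_{0i}=n^{-1/2}X^n_{0i}$. The network as a whole is described by
\[
\mu^n_t=\frac1n\sum_{i\in[n]}\delta_{(\hat X^n_i(t),\hat L^n_i(t))},
\qquad
\la^n(t)=\frac1n\sum_{i\in[n]}\hat L^n_i(t).
\]

\subsection{The limiting McKean--Vlasov process}

Let $\oo X_0$ take values in $\R_+=[0,\infty)$, and let $\oo W$ be an independent driftless Brownian motion with $\E[\oo W(t)^2]=2t$. The limit equation is
\begin{equation}\label{eq:MV}
\oo X(t)=\oo X_0+\oo W(t)+\hat\gamma t+\oo L(t)-p\la(t),
\qquad \la(t)=\E\oo L(t).
\end{equation}
Here $\oo X\ge0$, the process $\oo L$ is continuous and nondecreasing with $\oo L(0)=0$ and $\int\oo X\,d\oo L=0$, and $\la$ is finite. The equation has a unique solution \cite{atar-orthant,BHJ}; we include the short argument in Section \ref{sec:skor}.

\subsection{Main result}

For a Polish space $E$, the spaces $C(\R_+,E)$, $D(\R_+,E)$ and $\calP(E)$ carry the locally uniform, $J_1$ and weak topologies, respectively. We abbreviate $C^{(k)}=C(\R_+,\R^k)$ and $D^{(k)}=D(\R_+,\R^k)$, and use $\To$ for convergence in law.

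\begin{assumption}\label{assn}
The vector $(\hat X^n_{0i})_{i\in[n]}$ is exchangeable for every $n$, and its empirical measure $n^{-1}\sum_i\delta_{\hat X^n_{0i}}$ converges in probability to a deterministic $\mu_0^{(1)}\in\calP(\R_+)$.
\end{assumption}

\begin{theorem}[Atar \cite{atar-jackson}]\label{th}
Suppose that Assumption \ref{assn} holds. Let $(\oo X,\oo L,\la)$ solve \eqref{eq:MV} with $\oo X_0\sim\mu_0^{(1)}$, let $(\oo X_i,\oo L_i)$, $i\in\N$, be independent copies of $(\oo X,\oo L)$, and let $\mu_t$ be the law of $(\oo X(t),\oo L(t))$. Then, for every $k\in\N$,
\begin{equation}\label{eq:chaos}
((\hat X^n_i)_{i\in[k]},(\hat L^n_i)_{i\in[k]})\To((\oo X_i)_{i\in[k]},(\oo L_i)_{i\in[k]})
\quad\text{in } D^{(k)}\times C^{(k)}.
\end{equation}
In addition, $(\mu^n,\la^n)\to(\mu,\la)$ in probability in $D(\R_+,\calP(\R_+^2))\times C^{(1)}$.
\end{theorem}

The proof in \cite{atar-jackson} makes the noises at all $n$ stations independent by resampling the event times of the routing array, and controls the resulting error by exponential estimates. It then rebuilds the network, through regular conditional laws, on a space carrying $n$ Brownian motions. Finally it applies the limit theorem of \cite{atar-orthant} for Brownian particles, which is proved there by penalization.

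None of these steps is needed, because it is enough to look at $k$ stations at a time. These stations share only $k^2$ streams, which have $O(1)$ events over a time interval of length $nt$. Their inputs are thus asymptotically independent. By exchangeability and convexity, an average over $n$ stations is at least as concentrated as an average over $k$ of them, and this gives a law of large numbers. A single inequality, \eqref{eq:key} below, then shows that $\la^n\to\la$ and that the martingale error vanishes. The rest is the continuous mapping theorem.

\subsection{Related work}

The closest work is \cite{atar-jackson}. From it we take the decomposition of the queue length into a free input, idleness terms and a martingale, and the idea of bounding that martingale by the mean idle time. Both are rederived in Section \ref{sec:eq}. The contraction property of the reflection equations, also used in \cite{atar-jackson}, goes back to Harrison and Reiman \cite{HR}. Heavy traffic limits for a fixed number of stations are due to Reiman \cite{reiman}, and fluid limits for growing Jackson networks are studied in \cite{CPW}.

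For Brownian particles, convergence to \eqref{eq:MV} was proved by Baker, Hambly and Jettkant \cite{BHJ} and by Atar \cite{atar-orthant}. Both papers also cover interaction strengths for which there is no contraction. Comparing particles with copies driven by the limiting mean field is the classical coupling method \cite{sznitman}, and \cite{BHJ} treats the subcritical Brownian system, with i.i.d.\ initial data, by a coupling argument. The principle that mean field limits with additive noise do not require independent inputs comes from Tanaka's pathwise approach \cite{tanaka}, as developed by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}.

Lemma \ref{lem:lln} is a form of the well-known fact that chaos implies a law of large numbers \cite[Chapter I, Proposition 2.2]{sznitman}. The inequality used to prove it is the familiar reverse martingale property of exchangeable averages. Our contribution is to combine these ideas so that they apply directly to the network.

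\subsection{Further notation}

Let $\iota(t)=t$ and $x^-=\max(-x,0)$. For a path $f$, set
\[
\|f\|_t=\sup_{s\le t}|f(s)|,\qquad
w_t(f,\delta)=\sup\{|f(s)-f(u)|:\ s,u\le t,\ |s-u|\le\delta\}.
\]
For a family $(K_i)$, set $\lan K\ran_k=k^{-1}\sum_{i\in[k]}K_i$. The superscript $n$ is often dropped from processes indexed by stations. The joint law of the initial state and the streams is invariant under relabeling of the stations, so all the families indexed by $i\in[n]$ below are exchangeable.

\subsection{Organization of the paper}

Section \ref{sec:tools} puts the network and its limit in Skorohod form and lists the standard facts that we use. Section \ref{sec:proof} proves two lemmas and deduces Theorem \ref{th}.

\section{Toolbox}\label{sec:tools}

\subsection{An equation for the rescaled system}\label{sec:eq}

Define
\begin{gather*}
N_i=\Pi_{0i}+\sum_{j=1}^n\Pi_{ji}-\sum_{j=0}^n\Pi_{ij},\\
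U_i(t)=\sum_{j=0}^n\int_0^tI_i(s-)\,d\Pi_{ij}(s),\qquad
V_i(t)=\sum_{j=1}^n\int_0^tI_j(s-)\,d\Pi_{ji}(s).
\end{gather*}
Then \eqref{eq:queue} reads $X_i=X_{0i}+N_i+U_i-V_i$. The free input $N_i$ is the net flow that station $i$ would see if no server were ever idle. In the filtration generated by $X_0$ and the streams, the counting processes $U_i$ and $V_i$ have compensators $L_i$ and $p\lan L\ran_n$. Put
\begin{gather*}
\hat N_i(t)=n^{-1/2}N_i(nt),\qquad \xi_i=\hat X_{0i}+\hat N_i,\\
\hat M_i(t)=n^{-1/2}\big[(U_i-L_i)-(V_i-p\lan L\ran_n)\big](nt).
\end{gather*}
Since $\hat L_i$ grows only when $\hat X_i=0$, we obtain
\begin{equation}\label{eq:scaled}
\hat X_i=\xi_i+\hat M_i-p\la^n+\hat L_i,\qquad \int\hat X_i\,d\hat L_i=0 .
\end{equation}

A counting process minus its continuous, integrable compensator is a martingale whose second moment is the mean of the compensator. By exchangeability, both $L_1(nt)$ and $p\lan L\ran_n(nt)$ have mean at most $n^{1/2}\E\la^n(t)$. Doob's $L^2$ inequality, applied to each of the two martingales in $\hat M_1$, gives
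\begin{equation}\label{eq:mart}
\E\|\hat M_1\|_t\le4n^{-1/4}\big(\E\la^n(t)\big)^{1/2}\le2n^{-1/4}\big(1+\E\la^n(t)\big).
\end{equation}

\subsection{The Skorohod map}\label{sec:skor}

Let $w\in D^{(1)}$ with $w(0)\ge0$. By Skorohod's lemma \cite[Theorem 6.1]{CY}, there is exactly one c\`adl\`ag pair $(x,\ell)$ such that $x=w+\ell\ge0$, $\ell$ is nondecreasing, $\ell(0)=0$ and $\int x\,d\ell=0$. Its second component is $\ell(t)=\sup_{s\le t}w(s)^-$. Write $(x,\ell)=\Gamma(w)$ and $\ell=\Gamma_2(w)$. The formula shows that
\begin{equation}\label{eq:lip}
\|\Gamma_2(w)-\Gamma_2(w')\|_t\le\|w-w'\|_t,
\qquad
\|\Gamma_2(w)\|_t\le\|w-w(0)\|_t .
\end{equation}
In particular, $\Gamma$ is continuous under locally uniform convergence.

With $\oo\xi=\oo X_0+\oo W+\hat\gamma\iota$, equations \eqref{eq:scaled} and \eqref{eq:MV} become
\begin{align}
(\hat X_i,\hat L_i)&=\Gamma(\xi_i+\hat M_i-p\la^n),&\la^n&=\lan\hat L\ran_n,\label{eq:Gn}\\
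(\oo X,\oo L)&=\Gamma(\oo\xi-p\la),&\la&=\E\oo L.\label{eq:G}
\end{align}
Solving \eqref{eq:G} amounts to finding a fixed point of $h\mapsto\E\,\Gamma_2(\oo\xi-ph)$. For each $t$, consider the continuous functions on $[0,t]$ that vanish at $0$. The map sends this Banach space into itself, by the second bound in \eqref{eq:lip} and dominated convergence. By the first bound it is a contraction with constant $p$. The fixed points for different $t$ are consistent, so \eqref{eq:MV} has a unique solution.

\subsection{Standard facts on weak convergence}\label{sec:facts}

We use three classical facts.
\begin{enumerate}
\item[(a)] Convergence in $J_1$ to a continuous path is equivalent to locally uniform convergence \cite[Sections 12 and 16]{bill}. All our limit processes are continuous. Hence the continuous mapping theorem applies to measurable maps that are continuous under locally uniform convergence. Also, for processes with continuous paths, convergence in $D^{(k)}$ is convergence in $C^{(k)}$.
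\item[(b)] If $P_n$ is a Poisson process of rate $r_n\to1$, then $n^{-1/2}(P_n(n\,\cdot)-r_nn\iota)$ converges in law in $D^{(1)}$ to a standard Brownian motion. This is Donsker's theorem for the Poisson process \cite[Section 14]{bill}.
\item[(c)] Under Assumption \ref{assn}, the law of $(\hat X^n_{0i})_{i\in[k]}$ converges to $(\mu_0^{(1)})^{\otimes k}$ for each $k$ \cite[Chapter I, Proposition 2.2]{sznitman}. Indeed, this vector is distributed as a sample of size $k$ drawn without replacement from the $n$ initial values. Drawing with replacement changes its law by at most $k^2/n$ in total variation.
\end{enumerate}

\section{Proof of main result}\label{sec:proof}

Two lemmas are needed. The first identifies the limit of finitely many free inputs. Let $\oo\xi_i$, $i\in\N$, be independent copies of $\oo\xi$.

\begin{lemma}\label{lem:input}
For every $k$, $(\xi^n_i)_{i\in[k]}\To(\oo\xi_i)_{i\in[k]}$ in $D^{(k)}$. For every $t$, $\sup_n\E\|\hat N^n_1\|_t^2<\infty$.
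\end{lemma}

The second passes from finitely many stations to an average over all of them.

\begin{lemma}\label{lem:lln}
For each $n$, let $(Y^n_i)_{i\in[n]}$ be exchangeable processes with paths in $D^{(1)}$, such that $\sup_n\E\|Y^n_1\|_t^2<\infty$ for all $t$. Suppose that $(Y^n_i)_{i\in[k]}\To(Y_i)_{i\in[k]}$ for every $k$, where the $Y_i$ are i.i.d.\ and have continuous paths. Then, with $y(s)=\E Y_1(s)$,
\[
\E\|\lan Y^n\ran_n-y\|_t\to0\qquad\text{for all } t .
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:input} (Convergence of the free inputs)}

Fix $k$ and let $n\ge k$. For $i\in[k]$, write $N_i=P_i^+-P_i^-+R_i$, where
\[
P_i^+=\Pi_{0i}+\sum_{j>k}\Pi_{ji},\qquad
P_i^-=\Pi_{i0}+\sum_{j>k}\Pi_{ij},\qquad
R_i=\sum_{j\in[k]}(\Pi_{ji}-\Pi_{ij}).
\]
The remainder involves at most $2k$ streams of rate $p/n$. Thus $\E\|R_i\|_{nt}\le2kpt$, and $R_i$ vanishes under the scaling.

The $2k$ processes $P_i^\pm$ are sums over disjoint sets of streams. They are therefore independent Poisson processes, of rates
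\[
r_n^+=\gamma_n+p(1-k/n),\qquad r_n^-=q+p(1-k/n).
\]
Both rates tend to $1$, and $n^{1/2}(r_n^+-r_n^-)=\hat\gamma_n\to\hat\gamma$. By (b), $(\hat N_i)_{i\in[k]}$ converges in law to $k$ independent copies of $\oo W+\hat\gamma\iota$. The $\hat N_i$ are independent of the initial state, so (c) yields the first claim.

For the second claim take $k=1$. Then $R_1=0$, and Doob's inequality gives $\E\|\hat N_1-\hat\gamma_n\iota\|_t^2\le4(r_n^++r_n^-)t$.
\qed

\subsection{Proof of Lemma \ref{lem:lln} (Averaging over the stations)}

Fatou's lemma gives $\E\|Y_1\|_t^2<\infty$. Hence $y$ is well defined, and by dominated convergence $w_t(y,\delta)\le\E w_t(Y_1,\delta)\to0$ as $\delta\to0$.

For $k\le n$, the average $\lan Y^n\ran_n$ is the mean of $k^{-1}\sum_{i\in S}Y^n_i$ over all $k$-element subsets $S$ of $[n]$. By the triangle inequality and exchangeability,
\[
\E\|\lan Y^n\ran_n-y\|_t\le\E\|\lan Y^n\ran_k-y\|_t .
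\]
For fixed $k$, the random variables $\|\lan Y^n\ran_k-y\|_t$ converge in law and are bounded in $L^2$, so their means converge. Consequently, for any $\delta>0$ and any finite $\delta$-net $G$ of $[0,t]$,
\begin{align*}
\limsup_n\E\|\lan Y^n\ran_n-y\|_t&\le\E\|\lan Y\ran_k-y\|_t\\
&\le\sum_{s\in G}\E|\lan Y\ran_k(s)-y(s)|+2\,\E w_t(Y_1,\delta).
\end{align*}
The sum is $O(k^{-1/2})$ because the $Y_i$ are i.i.d. Let $k\to\infty$ and then $\delta\to0$.
\qed

\subsection{Proof of Theorem \ref{th}}

Fix $t>0$. By \eqref{eq:G}, we may take $(\oo X_i,\oo L_i)=\Gamma(\oo\xi_i-p\la)$.

\medskip\noindent\emph{The mean idleness.}
Set $\ell^n_i=\Gamma_2(\xi^n_i-p\la)$. By Lemma \ref{lem:input} and continuous mapping, $(\ell^n_i)_{i\in[k]}\To(\oo L_i)_{i\in[k]}$ for every $k$. By \eqref{eq:lip}, $\|\ell^n_1\|_t\le\|\hat N^n_1\|_t+p\la(t)$, which is bounded in $L^2$. Since $\E\oo L_1=\la$, Lemma \ref{lem:lln} gives
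\[
\eps_n:=\E\|\lan\ell^n\ran_n-\la\|_t\to0 .
\]
Let $\Delta_n=\E\|\la^n-\la\|_t$, which is finite because $\la^n(t)\le n^{1/2}t$. From \eqref{eq:Gn} and \eqref{eq:lip},
\[
\|\hat L^n_i-\ell^n_i\|_t\le\|\hat M^n_i\|_t+p\|\la^n-\la\|_t .
\]
Averaging over $i$ and taking expectations gives $\Delta_n\le\eps_n+\E\|\hat M^n_1\|_t+p\Delta_n$. Now use \eqref{eq:mart} and $\E\la^n(t)\le\la(t)+\Delta_n$ to get
\begin{equation}\label{eq:key}
q\Delta_n\le\eps_n+2n^{-1/4}\big(1+\la(t)+\Delta_n\big).
\end{equation}
Since $2n^{-1/4}<q/2$ for large $n$, it follows that $\Delta_n\to0$. As $t$ is arbitrary, $\la^n\to\la$ in probability in $C^{(1)}$. Returning to \eqref{eq:mart}, we also obtain $\E\|\hat M^n_1\|_t\to0$.

\medskip\noindent\emph{Propagation of chaos.}
The last two conclusions and Lemma \ref{lem:input} show that
\[
(\xi^n_i+\hat M^n_i-p\la^n)_{i\in[k]}\To(\oo\xi_i-p\la)_{i\in[k]} .
\]
Applying $\Gamma$ to each coordinate and using \eqref{eq:Gn} and (a), we get \eqref{eq:chaos}.

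\medskip\noindent\emph{The empirical measure.}
Let $(f_m)_{m\ge1}$ be dense in the unit ball of $C_0(\R_+^2)$, the space of continuous functions vanishing at infinity. Write $\nu(f)=\int f\,d\nu$. The weak topology on $\calP(\R_+^2)$ is metrized by $d(\nu,\nu')=\sum_m2^{-m}|\nu(f_m)-\nu'(f_m)|$. By \eqref{eq:chaos}, Lemma \ref{lem:lln} applies to the bounded processes $Y^n_i=f_m(\hat X^n_i,\hat L^n_i)$ for each $m$. Dominated convergence then gives
\[
\E\sup_{s\le t}d(\mu^n_s,\mu_s)\le\sum_m2^{-m}\,\E\sup_{s\le t}|\mu^n_s(f_m)-\mu_s(f_m)|\to0 .
\]
Thus $\mu^n$ converges in probability to the continuous path $\mu$, locally uniformly and hence in $D(\R_+,\calP(\R_+^2))$. Together with $\la^n\to\la$, this completes the proof.
\qed

\end{document}
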